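\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\x}{\boldsymbol{x}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\fu}{f_{\mathrm{Unif}}}
\DeclareMathOperator{\dist}{dist}

\title{Strategyproof and Proportionally Fair\\ Facility Location: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the location of one facility on an interval when agents have symmetrically single-peaked preferences. Aziz, Lam, Lee, and Walsh showed that strategyproofness, unanimity, and proportionality single out the Uniform Phantom mechanism, with no assumption of anonymity or continuity. We give a short proof of this theorem from the definitions. It uses no classification of strategyproof mechanisms, and it does not first show that the mechanism is anonymous, uncompromising, or continuous. Its one substantive step applies the intermediate value theorem to a function of one variable. The characterizations by Unanimous Fair Share, Proportional Fairness, and Individual Fair Share follow from the same step.
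\end{abstract}

\section{Introduction.}

A group that must agree on a single number, such as a site along a road or a level of public spending, faces a facility location problem. Choosing the median of the members' reports removes the incentive to lie, but it lets a bare majority ignore everyone else. Choosing the average gives weight to minorities, but it rewards exaggeration.

\citet{ALLW} show that exactly one mechanism reconciles the two concerns. Their main theorem (Theorem~2 there) says that a strategyproof, unanimous, and proportional mechanism for $n$ agents must return the median of the reports and $n-1$ evenly spaced fixed points. This is the Uniform Phantom mechanism.

Their proof has three stages. Two results of \citet{BJ} show that the mechanism is Pareto efficient and \emph{uncompromising}: an agent on one side of the facility cannot move it by any other report on that side. A case analysis then shows that the mechanism is anonymous. Finally, the classification of \citet{MM} shows that it is a median with fixed points, which proportionality locates. This suggests a question.
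\begin{quote}
\emph{Can the facility's location be deduced directly from the three axioms, without a structure theory for strategyproof mechanisms?}
\end{quote}

We show that it can. Let a group of agents report a common point $t$ while the others report the left endpoint. Let $h(t)$ be the outcome, and let $R$ be the range of $h$. Strategyproofness makes $h(t)$ a point of $R$ nearest to $t$. Together with unanimity, it also gives $h(t)\le t$. Hence
\[
h(t)=t-\dist(t,R).
\]
The right-hand side is continuous whatever the set $R$ may be. So the group can obtain every location up to the one it obtains with the most extreme report, and proportionality tells us what that location is. This bounds the mechanism from below by the Uniform Phantom mechanism. Reflecting the interval gives the opposite bound.

The characterizations below are all known, and our contribution is the proof. None of the results cited in this paper is used as a premise.

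\subsection{Related literature.}

\paragraph{The Uniform Phantom mechanism.}
Phantom mechanisms are due to \citet{Moulin}. \citet{FPPV} characterize the uniform one among anonymous and continuous mechanisms. Besides \citet{ALLW}, the closest works are two others that remove anonymity. \citet{JLPV} allow all single-peaked preferences, so that uncompromisingness can serve as their definition of strategyproofness. \citet{BGSS} allow any subdomain of single-peaked preferences, but assume continuity. Section~\ref{sec:main} compares these routes with ours.

\paragraph{Regularity from unanimity.}
With symmetric preferences, strategyproof mechanisms can be discontinuous \citep{MM}. \citet{BJ} show that unanimity excludes this on the line. \citet{PSS} obtain continuity from convexity of the range in the plane, and \citet{Jia} does so in every finite dimension. Like ours, Jia's argument groups agents with a common report and compares outcomes with those at unanimous profiles. It proceeds through the derivatives of convex functions associated with the incentive constraints.

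\paragraph{Techniques.}
Most of our ingredients are familiar. Adding two incentive constraints to obtain monotonicity is standard \citep[see, e.g.,][]{Myerson}. The set $R$ is an option set in the tradition of \citet{BP} and \citet{BaJ}, where showing that such sets are intervals is a familiar step for single-peaked preferences. That agents at a common location cannot gain by deviating together is the partial group strategyproofness of \citet{LSWZ}. The continuity of an agent's \emph{distance} to the facility in her own location is used, for example, by \citet{TYZ}. Describing a median by counting the reports above it underlies the grading curves of \citet{JLPV} and the equilibrium analysis of \citet{ALLW}. What we add is the use of the displayed identity, along one segment of profiles, in place of a regularity theorem for the whole mechanism.

\section{Model.}

We use the setting of \citet{ALLW}. The agents are $N=\{1,\dots,n\}$, where $n\ge2$, and the possible locations are $X=[0,L]$, where $L>0$. A \emph{mechanism} is any function $f:X^n\to X$. It is \emph{anonymous} if permuting the reports never changes its value. Agent $i$ has a location $x_i\in X$, and her utility strictly decreases with the distance from $x_i$ to the facility. Incentives can therefore be stated in terms of distance.

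\begin{definition}[Strategyproof]
A mechanism $f$ is \emph{strategyproof} if
\[
|f(\x)-x_i|\le |f(\x_{-i},x_i')-x_i|
\qquad\text{for all } \x\in X^n,\ i\in N,\ x_i'\in X,
\]
where $(\x_{-i},x_i')$ is $\x$ with its $i$th entry replaced by $x_i'$.
\end{definition}

Profiles are compared coordinate by coordinate. For $S\subseteq N$ and $t\in X$, we write $t\one_S$ for the profile in which the members of $S$ report $t$ and everyone else reports $0$. The \emph{reflection} of $f$ is the mechanism
\[
\bar f(\x):=L-f(L-x_1,\dots,L-x_n).
\]

\section{Proportionality-based fairness.}\label{sec:axioms}

The main theorem involves two fairness axioms.

\begin{definition}[Unanimity and Proportionality]
A mechanism $f$ is \emph{unanimous} if $f(t,\dots,t)=t$ for every $t\in X$. It is \emph{proportional} if $f(L\one_S)=|S|L/n$ for every $S\subseteq N$.
\end{definition}

Reflection preserves distances, so it preserves strategyproofness and unanimity. It also preserves proportionality, because $\bar f(L\one_S)=L-f(L\one_{N\setminus S})$.

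The corollaries involve three further axioms, which differ only in the groups that they protect.

\begin{definition}[PF, UFS, and IFS]
A mechanism $f$ satisfies \emph{Proportional Fairness (PF)} if, for every profile $\x$, every group $S\subseteq N$, and every $i\in S$,
\[
|f(\x)-x_i|\le L\Big(1-\frac{|S|}{n}\Big)+r,
\qquad\text{where } r:=\max_{j\in S}x_j-\min_{j\in S}x_j .
\]
\emph{Unanimous Fair Share (UFS)} asks for this inequality only when $r=0$, and \emph{Individual Fair Share (IFS)} only when $|S|=1$.
\end{definition}

PF implies UFS by definition. UFS implies unanimity, by taking $S=N$. It also implies proportionality. Indeed, suppose that $k$ agents are at $L$ and the rest at $0$. For $k\in\{0,n\}$ unanimity applies. Otherwise, the two groups' guarantees read $f(\x)\ge kL/n$ and $f(\x)\le kL/n$.

\section{Strategyproof and proportionally fair mechanisms.}

We first recall the mechanisms to be characterized.

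\begin{definition}[Phantom mechanisms]
Given $0=p_0\le p_1\le\dots\le p_n=L$, the \emph{Phantom mechanism} with phantoms $p_1,\dots,p_{n-1}$ returns the median of the $2n-1$ entries $x_1,\dots,x_n,p_1,\dots,p_{n-1}$. The \emph{Uniform Phantom mechanism} $\fu$ is the case $p_k=kL/n$.
\end{definition}

Reflecting a Phantom mechanism replaces each $p_k$ by $L-p_{n-k}$. In particular, $\fu$ is its own reflection. If a Phantom mechanism returns $m$ at $\x$, then
\begin{equation}\label{eq:count}
m\le p_k,\qquad\text{where } k:=|\{i: x_i\ge m\}|.
\end{equation}
Otherwise $k<n$, and the $k$ lowest phantoms together with the other $n-k$ agents give $n$ entries strictly below the median, which is impossible.

The easy half of the characterization is Proposition~3 of \citet{ALLW}. We include a proof for completeness.

\begin{proposition}[Phantom mechanism properties]\label{prop:easy}
Every Phantom mechanism is strategyproof, and $\fu$ satisfies PF.
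\end{proposition}

\begin{proof}
Let $m$ be the outcome at $\x$. If $x_i<m$, then at least $n$ entries other than $x_i$ are at least $m$, so no report of agent $i$ lowers the median. The case $x_i>m$ is symmetric, and an agent at $m$ has nothing to gain.

For PF, fix $S$ and $i\in S$. If $m$ lies weakly between the extreme members of $S$, then $|m-x_i|\le r$. If all of $S$ lies strictly below $m$, then $k\le n-|S|$ in \eqref{eq:count}, so $|m-x_i|\le m\le L(1-|S|/n)$. The remaining case follows by reflection.
\end{proof}

\subsection{Characterization of proportional, UFS, and PF mechanisms.}\label{sec:main}

We need two standard consequences of strategyproofness.

\begin{lemma}\label{lem:basic}
Let $f$ be strategyproof.
\begin{enumerate}
\item[(i)] If $\x\le\x'$, then $f(\x)\le f(\x')$.
\item[(ii)] If $\x'$ arises from $\x$ by moving some agents to a common point $t$, then $|f(\x')-t|\le|f(\x)-t|$.
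\end{enumerate}
\end{lemma}

\begin{proof}
In both parts it suffices to change one report at a time. Part (ii) is then the definition of strategyproofness for an agent located at $t$. For (i), suppose that one report rises from $s$ to $t>s$ and that the outcome goes from $y$ to $z$. Strategyproofness gives $(y-s)^2\le(z-s)^2$ and $(z-t)^2\le(y-t)^2$. Adding these yields $(t-s)(z-y)\ge0$.
\end{proof}

The next lemma is the key step. It says that a group has no need to exaggerate: if it can pull the facility up to $m$ by reporting $L$, then reports of at least $m$ suffice.

\begin{lemma}\label{lem:key}
Let $f$ be strategyproof and unanimous, and let $S\subseteq N$ and $m\in X$ satisfy $f(L\one_S)\ge m$. Then $f(\x)\ge m$ whenever $x_i\ge m$ for all $i\in S$.
\end{lemma}

\begin{proof}
For $t\in X$, put $h(t):=f(t\one_S)$, and let $R:=h(X)$. By Lemma~\ref{lem:basic}(ii), $|h(t)-t|\le|h(s)-t|$ for every $s\in X$; that is, $|h(t)-t|=\dist(t,R)$. By Lemma~\ref{lem:basic}(i) and unanimity, $h(t)\le f(t,\dots,t)=t$. Therefore
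\begin{equation}\label{eq:key}
h(t)=t-\dist(t,R).
\end{equation}
The distance to any nonempty set is $1$-Lipschitz by the triangle inequality, so $h$ is continuous. Since $h(0)=0\le m\le h(L)$, the intermediate value theorem gives $m\in R$, and then \eqref{eq:key} gives $h(m)=m$. Finally, $\x\ge m\one_S$, so $f(\x)\ge h(m)=m$ by Lemma~\ref{lem:basic}(i).
\end{proof}

The theorem follows by applying Lemma~\ref{lem:key} to the agents at or above the Uniform Phantom location.

\begin{theorem}[Characterization: {\citealp[Theorem~2]{ALLW}}]\label{thm:main}
The Uniform Phantom mechanism is strategyproof, unanimous, and proportional, and no other mechanism has all three properties.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:easy} and Section~\ref{sec:axioms}, $\fu$ has the three properties.

Let $f$ be any mechanism that has them. Fix $\x$, and put $m:=\fu(\x)$ and $S:=\{i:x_i\ge m\}$. Proportionality and \eqref{eq:count} give $f(L\one_S)=|S|L/n\ge m$, so $f(\x)\ge m$ by Lemma~\ref{lem:key}. Thus $f\ge\fu$ at every profile. The reflection $\bar f$ has the same three properties, so $\bar f\ge\fu$ as well. Since $\fu$ is its own reflection, this says that $f\le\fu$.
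\end{proof}

The characterizations by the stronger axioms are now immediate.

\begin{corollary}[Characterization: {\citealp[Corollaries~1 and~2]{ALLW}}]
For a strategyproof mechanism $f$, each of these conditions implies the others: (i) $f$ satisfies PF; (ii) $f$ satisfies UFS; (iii) $f$ is unanimous and proportional; (iv) $f=\fu$.
\end{corollary}

\begin{proof}
Section~\ref{sec:axioms} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii), Theorem~\ref{thm:main} gives (iii)$\Rightarrow$(iv), and Proposition~\ref{prop:easy} gives (iv)$\Rightarrow$(i).
\end{proof}

\paragraph{Comparing the proof with earlier ones.}
The anonymity lemma of \citet{ALLW} can already be bypassed by combining results from the literature. One can derive uncompromisingness as in \citet{BJ} and then apply the representation theorem of \citet{JLPV}. Alternatively, one can derive continuity from unanimity and then apply the uniqueness theorem of \citet{BGSS}. Written out in full, each route proves two theorems: a regularity property of $f$ on all of $X^n$, and then a characterization under that property.

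The proof above has no such first stage. It needs continuity only along the segment $\{t\one_S:t\in X\}$ and its counterpart for $\bar f$, where continuity can be read off from \eqref{eq:key}. The second stage shrinks too. Because we prove an inequality and then reflect it, we never distinguish whether the facility lies at a report or at a phantom, and ties between reports need no separate treatment.

The proof also covers the variant in which continuity replaces unanimity, that is, the theorem of \citet{FPPV} without anonymity \citep[see][]{BGSS}. In Lemma~\ref{lem:key}, $h$ is then continuous by assumption and $h(0)=0$ by proportionality. So again $m\in R$, and $|h(m)-m|=\dist(m,R)=0$. The rest is unchanged.

\subsection{Characterization of IFS mechanisms.}

The argument does not depend on the phantoms being evenly spaced. It therefore also yields the classification that \citet{ALLW} import, and with it their characterization of IFS.

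\begin{corollary}[Characterization: {\citealp[Theorem~1]{ALLW}}]
The strategyproof, unanimous, and anonymous mechanisms are exactly the Phantom mechanisms. Those that satisfy IFS are exactly the ones whose phantoms all lie in $[L/n,\,L(1-1/n)]$.\footnote{This is the interval used in the proof of \citet{ALLW}. Their statement prints it as $[1/n,\,L-1/n]$, which is the same when $L=1$.}
\end{corollary}

\begin{proof}
Phantom mechanisms are anonymous and unanimous by construction, and strategyproof by Proposition~\ref{prop:easy}. Conversely, let $f$ have these properties. By anonymity, $f(L\one_S)$ depends only on $k=|S|$; call it $p_k$. Unanimity and Lemma~\ref{lem:basic}(i) give $0=p_0\le\dots\le p_n=L$. Let $g$ be the corresponding Phantom mechanism. Then \eqref{eq:count} and Lemma~\ref{lem:key} give $f\ge g$. The same construction applied to $\bar f$ produces the values $L-p_{n-k}$, and hence the mechanism $\bar g$. So $\bar f\ge\bar g$, and $f=g$.

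IFS for a lone agent at $L$, with the others at $0$, forces $p_1\ge L/n$. IFS for a lone agent at $0$, with the others at $L$, forces $p_{n-1}\le L(1-1/n)$. Conversely, assume these two bounds, and let $m$ be the outcome at $\x$. If $x_i<m$, then $k\le n-1$ in \eqref{eq:count}, so $|m-x_i|\le m\le p_{n-1}\le L(1-1/n)$. The case $x_i>m$ follows by reflection.
\end{proof}

\section{Discussion and directions for future research.}

The proof shows what each axiom does. Strategyproofness determines the distance between $h(t)$ and $t$. Unanimity determines the side of $t$ on which $h(t)$ lies. Proportionality supplies the value $h(L)$. Without unanimity the side can change, and then $h$ can jump. This happens in the two-agent example by which \citet{ALLW} show that unanimity is needed: for a single agent, $h(t)=0$ when $t\le L/4$ and $h(t)=L/2$ otherwise.

Identity \eqref{eq:key} relies on the line, where a side and a distance determine a point. It would be interesting to know whether a similarly direct argument works for facility location on trees.

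\end{document}
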